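# On the genus of a compact algebraic surface in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least degree of a real polynomial whose zero set in $\mathbb R^3$ is a closed connected surface of genus $g$. This degree is found exactly for all $g$ outside an explicit set of density zero, and up to two possibilities for the remaining $g$. In particular, it equals $(3g)^{1/3}+O(1)$.

## Introduction

This paper deals with the following elementary question: *what is the least degree $D(g)$ of a real polynomial in three variables whose zero set in $\mathbb R^3$ is a nonsingular compact connected surface of genus $g$?* It is the affine, connected case of the problem, going back to Hilbert, of describing the topology of real surfaces of a given degree. The number $D(g)$ is always even. For an even $d\ge2$ put
$$
N(d)=\tfrac13\,d(d-1)(d-2),\qquad L(d)=N(d)+\lfloor d/4\rfloor,\qquad U(d)=N(d)+d/2 .
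$$
The Comessatti–Petrovskii–Oleinik inequality implies that the genus of such a surface of degree $d$ does not exceed $U(d)$ (see 1.2.2). Our result is the following (see Theorem 4.3.1 and Corollary 4.3.2): *every genus $g\le L(d)$ is realized in degree $d$. Consequently, if $d$ is the least even number with $g\le U(d)$, then $D(g)=d$, unless $g$ is one of the $\lceil d/4\rceil$ numbers with $L(d)<g\le U(d)$. In the latter case $D(g)$ is $d$ or $d+2$.*

Thus the answer is exact for all but $O(n^{2/3})$ of the genera $g\le n$. It is not complete: for $d\ge6$ I do not know which of the two values occurs for the exceptional genera.

The standard compact surfaces of large genus are Chmutov's surfaces $T_d(x)+T_d(y)+T_d(z)=0$, where $T_d$ is the Chebyshev polynomial (see [AGV]). Their genus is asymptotic to $d^3/4$, whereas $U(d)\sim d^3/3$. More is known in the projective space. Viro's $M$-surfaces [V2] have a component of genus $U(d)$, together with many spheres, and Viro also showed that the Petrovskii–Oleinik inequality is sharp in $\mathbb{RP}^3$ (see [V1] and the account in [Or]). The surfaces of Bihan [Bi] and Brugallé [Br] have a still larger first Betti number, distributed among many components. These results do not provide a plane disjoint from the surface. The requirement that there be one is essential: the bound $U(d)$ is not attained in $\mathbb R^3$ for $d=2$, nor, by Kharlamov's classification [Kh], for $d=4$. In these two degrees the maximal genus is exactly $L(d)$.

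The construction follows the scheme of small perturbations used by Hilbert [Hi] for curves and by Viro [V2] for surfaces: one repeatedly adds a copy of a fixed surface, in our case a cylinder. The curves along which consecutive copies are glued are rational, and all their nodes are solitary, so that each node produces a handle. They are small deformations of the rational Harnack curves studied by Kenyon and Okounkov [KO]. To obtain a compact surface, we make every second curve pass through the point at infinity of the cylinder with a pair of imaginary branches. The copies then close up in pairs, at the cost of one handle per pair. This accounts for the difference $U(d)-L(d)$.

**Contents.** Section 1 recalls the upper bound. In Section 2 we describe the perturbation of a union of two surfaces having points of tangency. The auxiliary curves are constructed in Section 3, and in Section 4 they are used to prove the main theorem.

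**Notation.** All polynomials are real. The zero set of a function is *regular* if the differential of the function does not vanish on it. A *model* of genus $g$ is a polynomial in $x,y,z$ whose zero set in $\mathbb R^3$ is regular, compact, connected, and of genus $g$. A polynomial of degree $d$ is *elliptic* if its homogeneous part of degree $d$ is positive definite. The letters $d$ and $m$ denote even integers.

## 1. Restrictions

### 1.1. Projective surfaces

**1.1.1. Theorem** (see [Co], [PO], or [DK]). *If $X\subset\mathbb{CP}^3$ is a nonsingular real surface of degree $d$, then*
$$
\chi(X_{\mathbb R})\ge 2-h^{1,1}(X),\qquad\text{where}\quad h^{1,1}(X)=\tfrac13(2d^3-6d^2+7d).
$$

Note that $h^{1,1}(X)=2U(d)$.

### 1.2. Compact affine surfaces

**1.2.1. Lemma.** *The degree of a model $F$ is even. For each even $d\ge\deg F$ there is an elliptic model of degree $d$ and of the same genus which defines a nonsingular surface in $\mathbb{CP}^3$.*

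*Proof.* The complement of a large ball is connected, so we may assume that $F>0$ on it. Then the leading form of $F$ is nonnegative, and $\deg F$ is even. For small $\varepsilon>0$ the polynomial $F+\varepsilon(x^2+y^2+z^2)^{d/2}$ is elliptic and positive outside the ball. Inside the ball its zero set is regular and isotopic to that of $F$. As this polynomial has no real zeros at infinity, any sufficiently close polynomial of degree $d$ is again an elliptic model of the same genus. A generic one defines a nonsingular complex surface. ∎

**1.2.2. Corollary.** *The genus of a model of degree at most $d+1$ does not exceed $U(d)$.* ∎

## 2. Perturbing a union of two surfaces

### 2.1. The statement

A smooth function on a closed surface is called *admissible* if its zero set consists of finitely many regular circles and finitely many nondegenerate local extrema. The latter are its *solitary points*.

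Let $A$, $B$ be smooth functions on a $3$-manifold $M$, with compact regular zero sets $\Sigma_A$, $\Sigma_B$, and assume that $A|_{\Sigma_B}$ is admissible. Thus, the two surfaces meet transversally along several circles and touch at the solitary points. At a solitary point $p$ one has $dA=\varkappa_p\,dB$ with $\varkappa_p\ne0$.

Let $h$ be a smooth function which does not vanish at the solitary points and has only simple zeros on the circles. Denote by $2r$ the number of these zeros, and by $\nu$ the number of solitary points $p$ with $\varkappa_ph(p)>0$. Fix a compact neighborhood of $\Sigma_A\cup\Sigma_B$, and let $\Sigma$ be the zero set of $AB+\varepsilon h$ in this neighborhood.

**2.1.1. Proposition.** *For all sufficiently small $\varepsilon>0$ the following holds.*

1. *$\Sigma$ is a regular closed surface, and $\chi(\Sigma)=\chi(\Sigma_A)+\chi(\Sigma_B)-2r-2\nu$.*
2. *Assume that $h$ has a zero on one of the circles, $O$, and that both $\Sigma_A$ and $\Sigma_B$ are connected after all the other circles are removed. Then $\Sigma$ is connected.*
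3. *Assume, in addition, that $O$ is the only circle. Let $\Pi\subset M$ be a properly embedded surface, disjoint from $\Sigma_A$ and transversal to $\Sigma_B$, such that $\Sigma_B\smallsetminus\Pi$ is connected. Then $\Sigma\smallsetminus\Pi$ is connected.*

### 2.2. Proof of Proposition 2.1.1

We describe $\Sigma$ near the circles and near the solitary points.

*Case 1: a circle.* Choose a thin solid torus $S^1\times\Delta$ around the circle, with coordinates $\theta\in S^1$ and $(u,v)=(A,B)$ in a disk $\Delta$. For each $\theta$ the function $uv+\varepsilon h(\theta,u,v)$ has a single critical point in $\Delta$, which is a nondegenerate saddle. Write the critical value as $\varepsilon c_\varepsilon(\theta)$. Then $c_\varepsilon\to h(\theta,0,0)$ in the $C^1$-topology as $\varepsilon\to0$. Hence the zeros of $c_\varepsilon$ are simple, and their number $k$ equals that of the zeros of $h$ on the circle.

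The slice $\Sigma\cap(\{\theta\}\times\Delta)$ is a pair of disjoint arcs if $c_\varepsilon(\theta)\ne0$, and a cross if $c_\varepsilon(\theta)=0$. At the center of a cross the $\theta$-derivative of the equation is $\varepsilon c'_\varepsilon(\theta)\ne0$. Therefore the piece of $\Sigma$ in the solid torus is regular. It has four boundary circles, each projecting diffeomorphically to $S^1$, and the only critical points of $\theta$ on it are $k$ saddles. Hence its Euler characteristic is $-k$. Every component of the piece has nonempty boundary. If $k>0$, the piece is connected, since a cross meets all four boundary circles.

*Case 2: a solitary point $p$.* By the Morse lemma there are coordinates $(u,v,w)$ centered at $p$ such that
$$
B=w,\qquad A=V\cdot(w-q),\qquad q=\pm(u^2+v^2),\qquad V(p)=\varkappa_p .
$$
The equation of $\Sigma$ becomes $w(w-q)+\varepsilon b=0$, where $b=h/V$. Consider it in a small box $u^2+v^2\le\rho^2$, $|w|\le2\rho^2$. For small $\varepsilon$ the left hand side is strictly convex in $w$ and positive at $w=\pm2\rho^2$. Its minimum in $w$ has the form
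$$
-\tfrac14q^2+\varepsilon b_\varepsilon(u,v),
$$
where $b_\varepsilon\to b(u,v,q/2)$ in the $C^1$-topology.

If $b(p)<0$, the minimum is negative, and the piece of $\Sigma$ consists of two disjoint disks.

If $b(p)>0$, solutions exist exactly over the region $(u^2+v^2)\,b_\varepsilon^{-1/2}\ge2\sqrt\varepsilon$. For $\rho$ small the function on the left has positive radial derivative away from the origin. Hence the region is an annulus, and the two sheets over it are joined, regularly, along its inner boundary. Thus the piece of $\Sigma$ is an annulus.

Outside the solid tori and the boxes, $\Sigma$ is obtained from $\Sigma_A\cup\Sigma_B$ by a small isotopy. Adding up the Euler characteristics gives (1).

Under the hypotheses of (2), every component of this outer part is adjacent to the piece around $O$. This piece is connected, and every component of any other piece is adjacent to the outer part. This proves (2).

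Under the hypotheses of (3), the solid torus and the boxes can be chosen disjoint from $\Pi$, and the isotopy can be chosen to preserve $\Pi$. After $\Pi$ is removed, every component of the outer part is still adjacent to the piece around $O$, and the same argument applies. ∎

### 2.3. Varying the perturbation

Let $O\subset\mathbb R^3$ be a smoothly embedded circle, $\mathcal P\subset\mathbb R^3\smallsetminus O$ a finite set, and $d\ge4$. Call a polynomial $h$ of degree $d$ *suitable* if its coefficient of $z^d$ is positive, it does not vanish at any point of $\mathcal P$, and it has zeros on $O$, all of them simple. For such a polynomial put
$$
n(h)=\tfrac12\operatorname{Card}\{p\in O: h(p)=0\}+\operatorname{Card}\{p\in\mathcal P:h(p)>0\}.
$$

**2.3.1. Lemma.** *If $h_1$ is suitable, then each integer from $1$ to $n(h_1)$ equals $n(h)$ for some suitable $h$.*

*Proof.* Pick $p_\pm\in O$ with $\pm h_1(p_\pm)>0$. Let $\mathcal H$ be the open convex set of polynomials of degree $d$ with positive coefficient of $z^d$ and with $\pm h(p_\pm)>0$. Suitable polynomials are dense in $\mathcal H$. For $0<\mu\ll\rho\ll1$ the polynomial
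$$
h_0(X)=\rho^2-|X-p_+|^2+\mu z^d,\qquad X=(x,y,z),
$$
belongs to $\mathcal H$, is suitable, and has $n(h_0)=1$.

An element of $\mathcal H$ fails to be suitable only if it has a *degeneracy*, i.e., a multiple zero on $O$ or a zero in $\mathcal P$. Consider the conditions that $h$ have a triple zero, or two degeneracies, at prescribed points. These are at most four linear conditions, and they are independent. (Use Hermite interpolation by cubic polynomials in a linear function which separates the points and is not critical on $O$ at them.) Letting the points move along $O$, we see that such polynomials form a set of codimension at least $2$. Hence $h_0$ and $h_1$ can be joined in $\mathcal H$ by a path avoiding this set.

Each point of the path has a neighborhood in which $n$ takes at most two values on suitable polynomials, and these values are consecutive. The statement follows by covering the path with a finite chain of such neighborhoods. ∎

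## 3. Rational curves on a cylinder

### 3.1. The cylinder and its compactifications

Let $\mathcal C\subset\mathbb R^3$ be the cylinder $x^2+y^2=1$. We use the coordinates $(s,Y)$ on $\mathcal C$ given by
$$
x=\frac{1-s^2}{1+s^2},\qquad y=\frac{2s}{1+s^2},\qquad z=\frac{Y}{1+s^2}.
$$
Then
$$
\frac{(1,\,s,\,s^2,\,Y)}{1+s^2}=\Bigl(\frac{1+x}2,\ \frac y2,\ \frac{1-x}2,\ z\Bigr).
$$
In the corresponding homogeneous coordinates $(a_0:a_1:a_2:a_3)$ the complex projective closure of $\mathcal C$ is the cone $\mathcal K=\{a_0a_2=a_1^2\}$. Its only real point outside $\mathcal C$ is the vertex.

Let $f(s,Y)$ be a polynomial all of whose monomials $s^iY^j$ satisfy $i+2j\le2m$. Each such monomial is a product of $m$ factors chosen from $1,s,s^2,Y$. Hence $f/(1+s^2)^m$ is the restriction to $\mathcal C$ of a polynomial $g(x,y,z)$ of degree at most $m$.

We also compactify $\mathcal C$ to the torus $T=S^1\times\mathbb{RP}^1$ by adding the circle $O_\infty=\{z=\infty\}$. If $\deg g\le m$, the function
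$$
G=g\,(1+z^2)^{-m/2}
$$
extends from $\mathcal C$ to a smooth function on $T$. On $O_\infty$ it is constant, equal to the coefficient of $z^m$ in $g$. We say that $g$ and $G$ are *associated* with $f$.

### 3.2. Curves with solitary nodes

Fix $m\ge2$ and $e\in\{0,1\}$, and let $l=m-e$. Choose distinct real numbers $\sigma_1,\dots,\sigma_l$ close to $0$, distinct real numbers $\tau_1,\dots,\tau_{2m}$ close to $1$, and a small $\eta>0$. Put
$$
S(t)=\prod_i(t-\sigma_i),\qquad R(t)=\prod_j(t-\tau_j),\qquad P(t)=\bigl((t+1)^2+\eta^2\bigr)^e,
$$
and consider the curve $s=S(t)$, $Y=R(t)/P(t)$. It satisfies the equation $f=0$, where
$$
f(s,Y)=\prod_{t:\,S(t)=s}\bigl(P(t)\,Y-R(t)\bigr).
$$
The coefficient of $Y^j$ in $f$ is a polynomial in $s$. Since $t=O(|s|^{1/l})$ as $s\to\infty$, its degree is at most $\bigl(2ej+2m(l-j)\bigr)/l=2m-2j$. Thus 3.1 applies. Note also that
$$
f(s,0)=\pm\prod_j\bigl(s-S(\tau_j)\bigr),\tag{3.2.1}
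$$
and that the $2m$ numbers $S(\tau_j)$ are distinct, as $S$ is monotone near $1$.

**3.2.2. Proposition** (cf. [KO]). *The function $G$ associated with $f$ is admissible on $T$. Its zero set consists of*

1. *a circle $O\subset\mathcal C$, parametrized by $t\in\mathbb{RP}^1$;*
2. *$(m-1)^2-e$ solitary points, which lie in $\mathcal C\smallsetminus\{z=0\}$ and correspond to nonreal values of $t$;*
3. *the circle $O_\infty$, if $e=1$.*

*If $e=0$, then $G=1$ on $O_\infty$.*

*Proof.* The map $\varphi=(P:PS:PS^2:R)\colon\mathbb{CP}^1\to\mathcal K$ is given by forms of degree $2m$ without common zeros. Its image $C$ meets the plane $a_3=0$ in the $2m$ distinct points $\varphi(\tau_j)$. Hence $\deg C=2m$ and $\varphi$ is birational onto $C$. The equation $f=0$ cuts on $\mathcal K$ a complete intersection of type $(2,m)$, which has degree $2m$ and contains $C$. It is therefore reduced and equal to $C$. Its arithmetic genus is $(m-1)^2$, and, since $C$ is rational,
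$$
\sum_{p\in C}\delta_p=(m-1)^2.\tag{3.2.3}
$$

We now look for points $t$ of the upper half-plane at which both $s$ and $Y$ are real. Consider first the limit case $\sigma_i=0$, $\tau_j=1$, $\eta=0$, in which
$$
s=t^{\,l},\qquad Y=(t-1)^{2m}(t+1)^{-2e}.
$$
Then $s$ is real on the rays $\arg t=\pi a/l$, $a=1,\dots,l-1$. Along such a ray, as $|t|$ grows from $0$ to $\infty$, the argument of $t-1$ decreases from $\pi$ to $\pi a/l$ and that of $t+1$ increases from $0$ to $\pi a/l$, both with nonzero derivative. Thus $\arg Y$ decreases from $2m\pi$ to $2a\pi$, and $Y$ is real at $2m-2a-1$ points of the ray. Altogether we obtain
$$
\sum_{a=1}^{l-1}(2m-2a-1)=(m-1)^2-e
$$
solutions of $\operatorname{Im}s=\operatorname{Im}Y=0$. They are nondegenerate, so they persist, with $Y$ finite and nonzero, for all parameters close to the limit ones.

Each solution gives a pair $t\ne\bar t$ with $\varphi(t)=\varphi(\bar t)\in\mathcal C$. If $e=1$, the roots of $P$ give one more pair, which is mapped to the vertex. In both cases there are $(m-1)^2$ pairs. A point of $C$ with $k$ branches has $\delta\ge k-1$. Hence a point to which $j\ge1$ of the pairs are mapped has $\delta\ge2j-1\ge j$. By (3.2.3) all these inequalities are equalities. Therefore the pairs have distinct images, each image is an ordinary node, and $C$ has no other singular points.

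The branches of each node are complex conjugate, so the nodes in $\mathcal C$ are nondegenerate extrema of $G$. The nonsingular real points of $C$ form the embedded circle $O=\varphi(\mathbb{RP}^1)$. It avoids the vertex, and it is a regular zero set of $G$.

It remains to consider $O_\infty$. If $e=0$, then $f$ is monic of degree $m$ in $Y$, and $G=1$ on $O_\infty$. If $e=1$, then $f$ has degree $m-1$ in $Y$, with leading coefficient $|s-S(-1+i\eta)|^2$. The number $S(-1+i\eta)$ is not real, since $S'(-1)\ne0$ and $\eta$ is small. Hence $G$ vanishes on $O_\infty$, and its derivative there with respect to $1/z$ is
$$
\frac{|s-S(-1+i\eta)|^2}{1+s^2},
$$
which is positive for all $s\in\mathbb{RP}^1$. ∎

### 3.3. Mutual position

From now on we let $e_m=0$ if $m\equiv0\bmod4$ and $e_m=1$ if $m\equiv2\bmod4$.

**3.3.1. Proposition.** *For each $d$ there are polynomials $g_2,g_4,\dots,g_d$ with $\deg g_m\le m$ such that the functions $G_m=g_m(1+z^2)^{-m/2}$ on $T$, together with $G_0=1$, have the following properties.*

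1. *For $m\ge2$ the function $G_m$ is admissible. Its zero set consists of a circle $O_m\subset\mathcal C$, of $(m-1)^2-e_m$ solitary points in $\mathcal C$, and, if $e_m=1$, of $O_\infty$. If $e_m=0$, then $G_m=1$ on $O_\infty$.*
2. *For $2\le m\le d-2$ the function $G_{m+2}$ has exactly $2m(m+2)$ zeros on $O_m$, all of them simple.*
3. *For $2\le m\le d-2$ both $G_{m-2}$ and $G_{m+2}$ are positive at the solitary points of $G_m$.*

*Proof.* For each $m$ take the polynomial $f_m$ given by 3.2 with $e=e_m$. Choose an interval $J=[-\rho,\rho]$ so small that, for each $m$ with $e_m=0$ and each $s\in J$, the corresponding equation $S(t)=s$ has $m$ distinct real roots. For these $m$ the part of the curve over $J$ is the union of $m$ disjoint graphs contained in $O_m$. In particular, there are no solitary points over $J$.

If $e_m=1$, replace $f_m$ with $\pm f_m(s/\lambda,Y)$. By (3.2.1), for small $\lambda>0$ the associated function has exactly $2m$ zeros on the circle $\{z=0\}$. They are simple and lie over the interior of $J$. Choose the sign so that the function is positive on the part of this circle with $s\notin J$. Fix $\lambda$.

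If $e_m=0$, replace $f_m$ with $\beta^mf_m(s,Y/\beta)$, where $\beta>0$ is small.

Both substitutions are induced by real linear automorphisms of $\mathcal K$. They keep the leading coefficient in $Y$ equal to $1$ if $e_m=0$, and a definite quadratic polynomial if $e_m=1$. Hence (1) holds.

Of two consecutive degrees, let $m'$ be the one divisible by $4$ and $m''$ the other. As $\beta\to0$, each of the $m'$ graphs in $O_{m'}$ tends, in the $C^1$-topology, to the segment $\{z=0,\ s\in J\}$. Hence each graph meets $O_{m''}$ transversally in at least $2m''$ points. This gives $2m'm''$ distinct points. By Bézout's theorem the two irreducible complex curves have no other common points, and (2) follows.

The solitary points of $G_{m''}$ do not depend on $\beta$ and have $z\ne0$, whereas $g_{m'}\to z^{m'}$ on $\mathcal C$. Hence $G_{m'}>0$ at these points for small $\beta$. The solitary points of $G_{m'}$ tend to points of the circle $\{z=0\}$ with $s\notin J$, where $G_{m''}>0$. This proves (3). ∎

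## 4. Construction of the surfaces

### 4.1. Surfaces in $T\times\mathbb R$

Fix $d\ge4$ and polynomials $g_m$ as in 3.3.1. Denote by $\omega$ the second coordinate in $T\times\mathbb R$, and let $\Pi=O_\infty\times\mathbb R$. For $m\le d-2$ define functions $\Phi_m$ by
$$
\Phi_0=1,\qquad \Phi_{m}=\omega\,\Phi_{m-2}+\varepsilon_{m}G_{m},
$$
where the numbers $\varepsilon_2,\varepsilon_4,\dots>0$ are chosen successively, each sufficiently small. The function $\Phi_m$ is a monic polynomial of degree $m/2$ in $\omega$. Hence its zero set $\Sigma_m$ stays in a fixed compact set as $\varepsilon_m\to0$. By 3.3.1(1),
$$
\Phi_m|_\Pi=\omega^{m/2}+\varepsilon_4\,\omega^{m/2-2}+\varepsilon_8\,\omega^{m/2-4}+\cdots.\tag{4.1.1}
$$
Thus $\Phi_m>0$ on $\Pi$ if $e_m=0$, and $\Sigma_m\cap\Pi=O_\infty\times\{0\}$ if $e_m=1$.

**4.1.2. Lemma.** *For $2\le m\le d-2$ the set $\Sigma_m$ is a regular connected closed surface of genus $N(m)+\lceil m/4\rceil$, and $\Sigma_m\smallsetminus\Pi$ is connected.*

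*Proof.* The surface $\Sigma_2$ is a graph over $T$, so the statement holds for $m=2$. To pass from $m$ to $m+2$, apply Proposition 2.1.1 with
$$
A=\Phi_m,\qquad B=\omega,\qquad h=G_{m+2}.
$$
The restriction of $A$ to $\Sigma_B=T\times\{0\}$ is $\varepsilon_mG_m$, which is admissible. At a solitary point $p$ one has
$$
\varkappa_p=\frac{\partial\Phi_m}{\partial\omega}(p,0)=\Phi_{m-2}(p,0),
$$
which is a positive multiple of $G_{m-2}(p)$. Hence $\varkappa_p>0$, and 3.3.1 gives
$$
r=m(m+2),\qquad \nu=(m-1)^2-e_m .
$$

If $e_m=1$, the circles of intersection are $O_m$ and $O_\infty$, and $h=1$ on the latter. Removing $O_\infty$ disconnects neither $T$ nor, by the induction hypothesis, $\Sigma_m$. By 2.1.1(2) the surface $\Sigma_{m+2}$ is connected, and it is disjoint from $\Pi$. If $e_m=0$, the only circle is $O_m$, and $\Sigma_m$ is disjoint from $\Pi$. Then both $\Sigma_{m+2}$ and $\Sigma_{m+2}\smallsetminus\Pi$ are connected by 2.1.1(2) and (3).

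A regular zero set in $T\times\mathbb R$ is orientable. Since $\chi(T)=0$, the genus increases by
$$
r+\nu=2m^2+1-e_m .
$$
It remains to observe that $N(m+2)-N(m)=2m^2$ and $\lceil(m+2)/4\rceil-\lceil m/4\rceil=1-e_m$. ∎

At the last step we allow more freedom. Let $h$ be a polynomial of degree $d$ which is suitable, in the sense of 2.3, for the circle $O_{d-2}$ and the set of solitary points of $G_{d-2}$. For small $\varepsilon>0$ put
$$
\Phi=\omega\,\Phi_{d-2}+\varepsilon\,h\,(1+z^2)^{-d/2},\qquad \Sigma=\{\Phi=0\}.
$$

**4.1.3. Lemma.** *The set $\Sigma$ is a regular connected closed surface, and $\Sigma\smallsetminus\Pi$ is connected. For an appropriate choice of $h$ the genus of $\Sigma$ is any prescribed number $\tilde g$ with*
$$
N(d-2)+\lceil(d-2)/4\rceil+1\le\tilde g\le N(d)+\lceil d/4\rceil .
$$
*The restriction $\Phi|_\Pi$ is a polynomial in $\omega$ alone. It has no real roots if $e_d=0$. If $e_d=1$, it has a single real root $\omega_0$, which is simple and negative.*

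*Proof.* On $O_\infty$ the function $h(1+z^2)^{-d/2}$ is a positive constant $c$. Hence the argument of 4.1.2 applies without change. It gives the connectedness statements, and the genus is that of $\Sigma_{d-2}$ plus $n(h)$. By 3.3.1, for small $\mu>0$ the polynomial $h_1=g_d+\mu z^d$ is suitable, and $n(h_1)=2(d-2)^2+1-e_{d-2}$. The range of the genus now follows from 2.3.1.

Further, $\Phi|_\Pi=\omega\,\Phi_{d-2}|_\Pi+\varepsilon c$, and we use (4.1.1). If $e_d=0$, this is a sum of even powers of $\omega$ with positive coefficients and a positive constant term. If $e_d=1$, its derivative is everywhere positive, and so is its value at $\omega=0$. ∎

### 4.2. Passing to $\mathbb R^3$

**4.2.1. Proposition.** *If the surface $\Sigma$ of 4.1.3 has genus $\tilde g$, then there is a model of degree $d$ and genus $\tilde g-e_d$.*

*Proof.* Using a new variable $w$, homogenize each $g_m$ to degree $m$ and $h$ to degree $d$, and put
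$$
\Psi=W^{d/2}+\varepsilon_2g_2W^{d/2-1}+\dots+\varepsilon_{d-2}g_{d-2}W+\varepsilon h .
$$
Give $W$ weight $2$, and regard $(x:y:z:w;W)$ as a point of the total space of the real line bundle $\mathcal O(2)$ over $\mathbb{RP}^3$. Since $\Psi$ is monic in $W$, its zero set is compact. Consider the family
$$
Z_\gamma=\{\,\Psi=0,\ \ x^2+y^2-w^2=\gamma W\,\},\qquad\gamma\ge0 .
$$
For $\gamma>0$ one can eliminate $W$. This identifies $Z_\gamma$ with the zero set in $\mathbb{RP}^3$ of a form $F_\gamma$ of degree $d$. The latter zero set is regular wherever the two equations of $Z_\gamma$ have independent differentials.

The substitution $w=1$, $W=(1+z^2)\,\omega$ identifies $Z_0\cap\{w\ne0\}$ with $\Sigma\smallsetminus\Pi$, and on this set the differentials are independent. A point of $Z_0$ with $w=0$ has the form $(0:0:1:0;W)$, where $W$ is a real root of $\Phi|_\Pi$.

*Case 1: $e_d=0$.* There are no such points. Hence, for small $\gamma$, the set $Z_\gamma$ is regular, diffeomorphic to $\Sigma$, and disjoint from $\{w=0\}$.

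*Case 2: $e_d=1$.* There is a single such point, and at this point $W=\omega_0<0$ and $\partial\Psi/\partial W\ne0$. In the chart $z=1$ the functions
$$
(x',y',w')=|W|^{-1/2}(x,y,w)
$$
are local coordinates on $\{\Psi=0\}$. In these coordinates $Z_\gamma$ is given by
$$
x'^2+y'^2-w'^2=-\gamma .
$$
Thus, for small $\gamma>0$, a neighborhood of the conical point of $Z_0$ is replaced with two disks, on which $w\ne0$. The rest of $Z_0$ undergoes a small isotopy. Hence $Z_\gamma$ is a regular closed surface disjoint from $\{w=0\}$. It is connected, since $\Sigma\smallsetminus\Pi$ is. As $\Sigma\cap\Pi$ is a circle, $\chi(Z_\gamma)=\chi(\Sigma)+2$.

In both cases $F_\gamma(x,y,z,1)$ is the required model. ∎

### 4.3. The main theorem

**4.3.1. Theorem.** *For each even $d\ge2$ and each $g$ with*
$$
0\le g\le L(d)=\tfrac13\,d(d-1)(d-2)+\lfloor d/4\rfloor
$$
*there is a nonsingular real surface of degree $d$ in $\mathbb{CP}^3$ whose real part lies in $\mathbb R^3$, is connected, and has genus $g$.*

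*Proof.* By 1.2.1 it suffices to find a model of genus $g$ and degree at most $d$. We use induction on $d$, starting from the sphere for $d=2$.

Let $d\ge4$. The genera $g\le L(d-2)$ are given by the induction hypothesis. Lemma 4.1.3 and Proposition 4.2.1 give all genera in the range
$$
\begin{aligned}
L(d-2)&\le g\le L(d)&&\text{if } d\equiv2\bmod4,\\
L(d-2)+2&\le g\le L(d)&&\text{if } d\equiv0\bmod4 .
\end{aligned}
$$

It remains to realize $g=L(d-2)+1$. Take an elliptic model $A$ of degree $d-2$ and genus $L(d-2)$, and a point $p$ of its zero set. Let $B=|X-p|^2-\rho^2$ with $\rho$ small, so that the two surfaces meet transversally along a single circle. Let $h$ be the product of the equations of two distinct planes containing the normal line at $p$. Then $h$ has four simple zeros on the circle. As $AB$ is elliptic, the zero set of $AB+\varepsilon h$ stays bounded as $\varepsilon\to0$. By Proposition 2.1.1, with $r=2$ and $\nu=0$, this polynomial is a model of genus $L(d-2)+1$. ∎

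**4.3.2. Corollary.** *Given $g\ge0$, let $d\ge2$ be the least even number such that $g\le U(d)$. If $g\le L(d)$, then $D(g)=d$; otherwise $D(g)$ is $d$ or $d+2$. The second case occurs for $O(n^{2/3})$ of the genera $g\le n$. In all cases $D(g)=(3g)^{1/3}+O(1)$.*

*Proof.* By 1.2.1 and 1.2.2 the number $D(g)$ is even and at least $d$. The upper bounds follow from 4.3.1 and the inequality
$$
U(d)\le N(d)+2d^2=N(d+2)\le L(d+2).
$$
Each $d$ contributes $U(d)-L(d)=\lceil d/4\rceil$ exceptional genera. Since $U(d)=\frac13d^3+O(d^2)$, the last two statements follow. ∎

The first values are given in Table 1.

**Table 1.** Bounds for the maximal genus of a model of degree $d$

| $d$ | 2 | 4 | 6 | 8 | 10 | 12 |
|---|---|---|---|---|---|---|
| $L(d)$ | 0 | 9 | 41 | 114 | 242 | 443 |
| $U(d)$ | 1 | 10 | 43 | 116 | 245 | 446 |

*Remark.* The first two exceptional genera are settled by the classification of quadrics and quartics: $D(1)=4$ and, by [Kh], $D(10)=6$. Hence $D(g)=4$ for $1\le g\le9$, $D(g)=6$ for $10\le g\le41$, and $D(g)=8$ for $44\le g\le114$. The first question left open is whether there is a compact connected sextic in $\mathbb R^3$ of genus $42$ or $43$.
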